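\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\be{{\bf e}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\supp{\textnormal{supp\,}}
\def\diam{\textnormal{diam\,}}

\begin{document}

\title{A short proof of uniqueness of interaction energy minimizers beyond the convex range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu proved that the interaction energy with potential $\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}$, $-d<b<2$, has only one minimizer up to translation when $a$ lies just outside the range $[2,4]$ of linear interpolation convexity. We give a short self-contained proof which treats $a<2$ and $a>4$ at once. On a ball, all the powers $|\bx|^a$, $a>0$, are superpositions of the same dilates of one bump function, and only the weight depends on $a$. The energy of each dilate is controlled by the repulsive energy, so the theorem comes down to the continuity of the weight. The same estimate gives Shu's uniqueness theorem for the potential $\frac{|\bx|^b}{b}\ln|\bx|$. We also derive the explicit minimizer for $b=2$ directly.
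\end{abstract}

\section{Introduction}\label{sec_intro}

Let $\cM(\R^d)$, $d\ge1$, be the set of Borel probability measures on $\R^d$. This paper is concerned with minimizing
\begin{equation}\label{E}
E[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(\bx-\by)\rd\rho(\by)\rd\rho(\bx)
\end{equation}
over $\cM(\R^d)$, where $W$ is a power-law or a logarithmic power-law potential,
\begin{equation}
W_{a,b}(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}\quad(-d<b<a),\qquad W_{b,\ln}(\bx)=\frac{|\bx|^b}{b}\ln|\bx|\,.
\end{equation}
As usual $\frac{|\bx|^0}{0}$ means $\ln|\bx|$, and the value at $\bx=0$ is the limiting one. The corresponding energies are written $E_{a,b}$ and $E_{b,\ln}$.

Uniqueness of minimizers is usually deduced from \emph{linear interpolation convexity} (LIC), that is, strict convexity of $E$ on every segment joining two compactly supported probability measures with finite energy and the same center of mass. For $-d<b<2$, the potential $W_{a,b}$ has this property when $2\le a\le4$, see \cite{Lop19,CS23}. It is also the basis of the explicit solutions in \cite{CS23,DLM22,Fra22,FM25}. Shu \cite{Shu25} observed that convexity is only needed on a ball large enough to hold all centered minimizers, and in this way crossed both endpoints of $[2,4]$. The following two statements are \cite[Theorems 1.2 and 1.3]{Shu25}. Our main purpose is to give them a short common proof.

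\begin{theorem}\label{thm_main1}
Let $-d<b<2$. There is $a_-(b)\in(b,2)$ such that, for every $a\in(a_-(b),2)$, the energy $E_{a,b}$ has exactly one minimizer up to translation.
\end{theorem}

\begin{theorem}\label{thm_main2}
Let $-d<b<2$. There is $a_+(b)>4$ such that, for every $a\in(4,a_+(b))$, the energy $E_{a,b}$ has exactly one minimizer up to translation.
\end{theorem}

We also reprove the two results on the logarithmic potential, \cite[Theorems 1.4 and 1.5]{Shu25}. The radii below are those of \cite{Shu25}, with the derivatives appearing there evaluated.

\begin{theorem}\label{thm_Wln}
The potential $W_{2,\ln}$ is LIC. Up to translation, the only minimizer of $E_{2,\ln}$ is
\begin{equation}\label{R1}
\frac1\pi(R^2-x^2)^{-1/2}\chi_{(-R,R)}(x)\rd x,\qquad R=2e^{-3/2}\,,
\end{equation}
if $d=1$, and the uniform probability measure on $\partial B(0;R)$ with
\begin{equation}\label{Rd}
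\ln R=-\frac12-\ln2+\frac12\frac{\Gamma'}{\Gamma}(d)-\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{d+1}{2}\Big)\,,
\end{equation}
if $d\ge2$.
\end{theorem}

\begin{theorem}\label{thm_main3}
There is $b_*\in[1,2)$ such that, for every $b\in(b_*,2]$, the energy $E_{b,\ln}$ has exactly one minimizer up to translation.
\end{theorem}

\subsection{The idea of the proof}

Let $\mu$ be the difference of two centered minimizers. Its support has diameter at most some $D$ independent of $a$, and we have to show that $\mu\ne0$ implies $E[\mu]>0$. The repulsive part of $E_{a,b}[\mu]$ is a positive multiple of
\begin{equation}\label{N}
N_b[\mu]:=\int_{\R^d}|\xi|^{-d-b}|\hat\mu(\xi)|^2\rd\xi\,.
\end{equation}
For the attractive part, take a radial bump function $\psi$ supported in $\{1\le|\bx|\le2\}$. A change of variable gives
\begin{equation}\label{idea}
|\bx|^a=\textnormal{const}\cdot\int_0^1t^{a-1}\psi\Big(\frac{\bx}{Dt}\Big)\rd t,\qquad|\bx|\le D\,.
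\end{equation}
Since $\hat\psi$ decays rapidly, the energy of $\mu$ for the kernel $\psi(\frac{\cdot}{Dt})$ is $O(t^{-b}N_b[\mu])$. Up to the positive constant in \eqref{idea}, moving $a$ to $a_0$ therefore changes the attractive energy by $O(|a-a_0|N_b[\mu])$. At $a_0=2$ and $a_0=4$ the attractive energy is nonnegative, and both theorems follow.

\subsection{Relation to earlier work}

The reduction to convexity on a ball is due to Shu \cite{Shu25}, as is the use of $|\bx|^4$ as a comparison kernel. The positivity of that kernel goes back to Lopes \cite{Lop19}. The simplification lies in the proof of convexity. In \cite{Shu25} the case $a<2$ rests on a Poincar\'e-type inequality, proved by smoothing and the uncertainty principle. The case $a>4$ rests on a dimension-dependent analysis of the Fourier transform of a truncation of $|\bx|^a-|\bx|^4$, and $W_{b,\ln}$ requires a second, logarithmic Poincar\'e-type inequality. Here Lemma \ref{lem_key} replaces all three. We do not reprove those auxiliary results, nor the general theory of Fourier representation in \cite[Section 3]{Shu25}, because they are not needed.

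The tools are classical. Formula \eqref{idea} is a continuous dyadic decomposition of Littlewood--Paley type. For related decompositions of radial potentials see \cite{HS02}, and for domination of an error kernel by a Riesz kernel in the positive definite order see the Fefferman--Gregg criterion in \cite[Appendix A]{CP19}. Lemma \ref{lem_Fou} is known, and we prove it by the Gaussian superposition method of Micchelli \cite{Mic86} and Mattner \cite{Mat97}. Lemma \ref{lem_size} condenses arguments from \cite{BCLR13,CCP15,SST15,Shu25}. No result of these papers is used without proof.

\subsection{Organization of this paper}

Section \ref{sec_prep} bounds the size of minimizers and reduces uniqueness to the sign of a quadratic form. Section \ref{sec_Fou} proves the Fourier formula for pure powers, and Section \ref{sec_key} proves the key estimate. Theorems \ref{thm_main1} and \ref{thm_main2} are deduced in Section \ref{sec_proof1}. Section \ref{sec_proof2}, which is not needed for them, treats the logarithmic potential.

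We write $\hat\mu(\xi)=\int e^{-2\pi i\bx\cdot\xi}\rd\mu(\bx)$, and $\be$ is a fixed unit vector. For an even kernel $K$ we put
\[
Q_K[\mu,\nu]=\iint K(\bx-\by)\rd\mu(\bx)\rd\nu(\by),\qquad Q_K[\mu]=Q_K[\mu,\mu]\,,
\]
so that $E=\frac12Q_W$. For $p>0$ we abbreviate $I_p=Q_{|\cdot|^p}$. If $K$ is a Schwartz function and $\mu$ is a finite signed measure, then Fourier inversion and Fubini's theorem give
\begin{equation}\label{Schwartz}
Q_K[\mu]=\int_{\R^d}\hat K(\xi)|\hat\mu(\xi)|^2\rd\xi\,.
\end{equation}

\section{Preparations}\label{sec_prep}

\subsection{Existence and size of minimizers}

\begin{lemma}\label{lem_size}
Let $\cW$ be a family of even lower-semicontinuous potentials $W:\R^d\to[0,\infty]$ such that
\[
\sup_{W\in\cW}\int_{B(0;1)}W\rd\bx<\infty,\qquad\lim_{|\bx|\to\infty}\inf_{W\in\cW}W(\bx)=\infty\,.
\]
Then every $W\in\cW$ has a minimizer. Moreover there is $D\ge1$, depending only on $\cW$, such that every minimizer is supported in the closed ball of diameter $D$ around its center of mass.
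\end{lemma}

\begin{proof}
Testing with the uniform measure on $B(0;\frac12)$ gives $M>0$ such that $\inf_{\cM(\R^d)}Q_W<M$ for all $W\in\cW$. Take a minimizing sequence with $Q_W[\rho_n]<M$. Then $W*\rho_n<M$ at some point, which we translate to the origin. Thus $\int W\rd\rho_n<M$, and the sequence is tight. Any weak limit point is a minimizer by lower semicontinuity.

Let $\rho$ be a minimizer and $S$ a Borel set. For $|t|<1$ the measure $\big(1+t(\chi_S-\rho(S))\big)\rho$ belongs to $\cM(\R^d)$. Differentiating its energy at $t=0$ gives $\int_SW*\rho\rd\rho=\rho(S)Q_W[\rho]$. Hence $W*\rho=Q_W[\rho]<M$ holds $\rho$-a.e.

Choose $r\ge1$ such that all $W\in\cW$ satisfy $W\ge2M$ outside $B(0;r)$. By Markov's inequality, $\rho(B(\bx;r))>\frac12$ for $\rho$-a.e.\ $\bx$. Any two such balls intersect, so $\diam\supp\rho\le2r$, and we may take $D=4r$.
\end{proof}

Adding a constant to $W$ does not change its minimizers. The conclusions of the lemma therefore hold for the following two families.
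\begin{itemize}
\item[{\bf (F1)}] $W_{a,b}$ with $b\in(-d,2)$ fixed and $\underline a\le a\le5$, where $\underline a=\max\{1,1+\frac b2\}\in(b,2)$. Indeed,
\[
W_{a,b}(\bx)-W_{a,b}(\be)=\int_1^{|\bx|}(t^{a-1}-t^{b-1})\rd t
\]
is nonnegative and nondecreasing in $a$. It is locally integrable for $a=5$, and tends to infinity with $|\bx|$ for $a=\underline a$.
\item[{\bf (F2)}] $W_{b,\ln}$ with $1\le b\le2$. Indeed, $W_{b,\ln}+1$ takes values in $[0,1]$ on $B(0;1)$ and is at least $\frac12|\bx|\ln|\bx|$ elsewhere.
\end{itemize}

\subsection{Reduction to a quadratic form}

\begin{definition}
An \emph{admissible pair of size $D$} consists of two distinct measures $\rho_0,\rho_1\in\cM(\R^d)$ which have the same center of mass and are supported in a common closed ball of diameter $D$. We always write $\mu=\rho_1-\rho_0$.
\end{definition}

If $W(\bx-\by)$ is integrable with respect to each $\rho_i\otimes\rho_j$, then
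\begin{equation}\label{segment}
E[(1-t)\rho_0+t\rho_1]=(1-t)E[\rho_0]+tE[\rho_1]-\tfrac12t(1-t)Q_W[\mu]\,.
\end{equation}

\begin{lemma}\label{lem_red}
Let $W$ and $D$ satisfy the conclusions of Lemma \ref{lem_size}. Suppose that $Q_W[\mu]$ is well-defined, in the above sense, and positive for every admissible pair of size $D$ with $E[\rho_0],E[\rho_1]<\infty$. Then $E$ has exactly one minimizer up to translation.
\end{lemma}

\begin{proof}
Two distinct minimizers with center of mass $0$ would form such a pair. By \eqref{segment} their average would have smaller energy.
\end{proof}

For an admissible pair, $\int\rd\mu=0$ and $\int\bx\rd\mu=0$. Hence $\mu\otimes\mu$ annihilates every monomial of degree at most one in $\bx$ or in $\by$. Expanding $|\bx-\by|^2$ and $|\bx-\by|^4$ gives
\begin{equation}\label{I24}
I_2[\mu]=0,\qquad I_4[\mu]=2\Big(\int|\bx|^2\rd\mu\Big)^2+4\sum_{i,j=1}^d\Big(\int x_ix_j\rd\mu\Big)^2\ge0\,.
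\end{equation}

\section{Fourier representation for pure powers}\label{sec_Fou}

For $-d<p<4$ put
\[
V_p(\bx)=\frac{|\bx|^p}{p},\qquad\kappa(p)=\frac{\Gamma(\frac{d+p}2)}{4\pi^{p+d/2}\,\Gamma(2-\frac p2)}\,,
\]
and define $N_p$ by \eqref{N}. The function $\kappa$ is smooth and positive.

\begin{lemma}\label{lem_Fou}
Let $-d<p<4$, and let $\rho_0,\rho_1$ be an admissible pair of any size. Assume that $V_p(\bx-\by)$ is integrable with respect to $\rho_0\otimes\rho_0$ and $\rho_1\otimes\rho_1$, which is automatic if $p>0$. Then it is integrable with respect to $\rho_0\otimes\rho_1$, and
\begin{equation}\label{Fou}
Q_{V_p}[\mu]=(p-2)\kappa(p)N_p[\mu],\qquad0<N_p[\mu]<\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $N_p[\mu]>0$ because $\hat\mu$ is continuous and not identically zero. First let $p\ne2$. The function $F(s)=V_p(\sqrt s\,\be)$ satisfies
\[
F''(s)=\frac{p-2}{4}s^{p/2-2}=c_p\int_0^\infty t^2e^{-ts}\frac{\rd t}{t^{1+p/2}},\qquad c_p=\frac{p-2}{4\Gamma(2-\frac p2)}\,.
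\]
Taylor's formula at $s=1$ with integral remainder, together with Tonelli's theorem, yields
\begin{equation}\label{Gauss}
V_p(\bx)=V_p(\be)+\frac{|\bx|^2-1}{2}+c_p\int_0^\infty K_t(\bx)\frac{\rd t}{t^{1+p/2}}\,,
\end{equation}
where
\[
K_t(\bx)=e^{-t|\bx|^2}-e^{-t}+te^{-t}(|\bx|^2-1)\ge0\,.
\]
This includes $\bx=0$ by monotone convergence, both sides being $-\infty$ if $p\le0$. Constants and $|\bx|^2$ contribute nothing to the quadratic form at $\mu$, so \eqref{Schwartz} gives
\begin{equation}\label{QK}
Q_{K_t}[\mu]=\Big(\frac\pi t\Big)^{d/2}\int_{\R^d}e^{-\pi^2|\xi|^2/t}|\hat\mu(\xi)|^2\rd\xi\ge0\,.
\end{equation}
In particular $0\le2Q_{K_t}[\rho_0,\rho_1]\le Q_{K_t}[\rho_0]+Q_{K_t}[\rho_1]$. By \eqref{Gauss} and the assumption, the right side is integrable against $t^{-1-p/2}\rd t$, and hence so is the middle term. This proves the integrability with respect to $\rho_0\otimes\rho_1$. It also allows Fubini's theorem when \eqref{Gauss} is integrated against $\mu\otimes\mu$. Inserting \eqref{QK} and
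\[
\int_0^\infty\Big(\frac\pi t\Big)^{d/2}e^{-\pi^2|\xi|^2/t}\frac{\rd t}{t^{1+p/2}}=\frac{\Gamma(\frac{d+p}2)}{\pi^{p+d/2}}|\xi|^{-d-p}\,,
\]
we obtain the identity in \eqref{Fou}, and with it $N_p[\mu]<\infty$.

For $p=2$ we have $N_2[\mu]\le N_1[\mu]+N_3[\mu]<\infty$, and both sides of the identity vanish by \eqref{I24}.
\end{proof}

\section{The key estimate}\label{sec_key}

Fix a smooth radial function $\psi\ge0$ supported in $\{1\le|\bx|\le2\}$, with $\int_1^2\psi(u\be)\frac{\rd u}{u}=1$. For $a>0$ put
\[
m(a)=\int_1^2\psi(u\be)\frac{\rd u}{u^{a+1}}\ge2^{-a},\qquad A=\sup_{\xi\in\R^d}(1+|\xi|)^{d+2}|\hat\psi(\xi)|<\infty\,.
\]
The constant $A$ depends only on $d$.

\begin{lemma}\label{lem_key}
Let $-d<b\le2$ and $a>\max\{b,0\}$. For every admissible pair of size $D$ with $N_b[\mu]<\infty$,
\begin{equation}\label{key1}
|I_a[\mu]|\le\frac{2^aAD^{a-b}}{a-b}N_b[\mu]\,.
\end{equation}
If $b<2$ and $a_0\in\{2,4\}$, then also
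\begin{equation}\label{key2}
I_a[\mu]\ge-\frac{2^aAD^{a-b}}{a-b}\cdot\frac{|a-a_0|}{a_0-b}N_b[\mu]\,.
\end{equation}
\end{lemma}

\begin{proof}
For $0<|\bx|\le D$, the substitution $u=\frac{|\bx|}{Dt}$ gives
\[
\int_0^1t^{a-1}\psi\Big(\frac{\bx}{Dt}\Big)\rd t=\frac{m(a)}{D^a}|\bx|^a\,,
\]
because $u$ runs over an interval containing $[1,2]$. Both sides vanish at $\bx=0$. Integrating against $\mu\otimes\mu$, we find
\begin{equation}\label{Mellin}
\frac{m(a)}{D^a}I_a[\mu]=\int_0^1t^{a-1}q(t)\rd t,\qquad q(t):=Q_{\psi(\frac{\cdot}{Dt})}[\mu]\,.
\end{equation}
The function $q$ does not depend on $a$. Since $0<d+b\le d+2$, we have $|\hat\psi(\xi)|\le A|\xi|^{-d-b}$, and \eqref{Schwartz} gives
\begin{equation}\label{q}
|q(t)|\le\int_{\R^d}(Dt)^d|\hat\psi(Dt\xi)|\,|\hat\mu(\xi)|^2\rd\xi\le A(Dt)^{-b}N_b[\mu]\,.
\end{equation}
Now \eqref{key1} follows from \eqref{Mellin}, \eqref{q} and $m(a)\ge2^{-a}$.

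By \eqref{I24}, and \eqref{Mellin} with $a_0$ in place of $a$, we have $\int_0^1t^{a_0-1}q(t)\rd t\ge0$. Subtracting this from \eqref{Mellin} and using \eqref{q},
\[
\frac{m(a)}{D^a}I_a[\mu]\ge-\frac{AN_b[\mu]}{D^b}\int_0^1|t^a-t^{a_0}|\frac{\rd t}{t^{b+1}}=-\frac{AN_b[\mu]}{D^b}\Big|\frac1{a-b}-\frac1{a_0-b}\Big|\,.
\]
Together with $m(a)\ge2^{-a}$, this is \eqref{key2}.
\end{proof}

\section{Proof of Theorems \ref{thm_main1} and \ref{thm_main2}}\label{sec_proof1}

\begin{proof}[Proof of Theorems \ref{thm_main1} and \ref{thm_main2}]
Fix $-d<b<2$, and let $D$ be given by Lemma \ref{lem_size} for the family {\bf (F1)}. Take $a\in[\underline a,5]$ and an admissible pair of size $D$ with finite energies $E_{a,b}[\rho_i]$. Since $|\bx|^a$ is locally bounded, $V_b(\bx-\by)$ is integrable with respect to $\rho_i\otimes\rho_i$, $i=0,1$. Lemma \ref{lem_Fou} with $p=b$ shows that $Q_{W_{a,b}}[\mu]=\frac1aI_a[\mu]-Q_{V_b}[\mu]$ is well-defined and that $0<N_b[\mu]<\infty$. By \eqref{Fou} and \eqref{key2}, for $a_0\in\{2,4\}$,
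\begin{equation}\label{final}
Q_{W_{a,b}}[\mu]\ge\Big((2-b)\kappa(b)-\frac{2^aAD^{a-b}|a-a_0|}{a(a-b)(a_0-b)}\Big)N_b[\mu]\,.
\end{equation}
The bracket does not depend on the pair, and it tends to $(2-b)\kappa(b)>0$ as $a\to a_0$. Thus Lemma \ref{lem_red} applies to all $a$ in a neighborhood of $a_0$. The choice $a_0=2$ gives Theorem \ref{thm_main1}, and $a_0=4$ gives Theorem \ref{thm_main2}.
\end{proof}

\begin{remark}
Inequality \eqref{final} holds for every $D>0$. By \eqref{segment}, it shows that for $a\in[\underline a,5]\setminus[2,4]$ the LIC radius of $W_{a,b}$, in the sense of \cite{Shu25}, is at least $c\cdot\textnormal{dist}(a,[2,4])^{-1/(a-b)}$ with $c=c(d,b)>0$.
\end{remark}

\section{Proof of Theorems \ref{thm_Wln} and \ref{thm_main3}}\label{sec_proof2}

\begin{proof}[Proof of Theorem \ref{thm_main3}]
Take an admissible pair of size $D\ge1$ and let $1\le b\le2$. By Lemma \ref{lem_Fou},
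\[
I_p[\mu]=h(p)N_p[\mu],\qquad h(p):=p(p-2)\kappa(p),\qquad0<p<4\,.
\]
Since $N_p[\mu]$ is finite on this open interval, we may differentiate under the integral signs at $p=b$:
\[
b\,Q_{W_{b,\ln}}[\mu]=\frac{\rd}{\rd p}\Big|_{p=b}I_p[\mu]=h'(b)N_b[\mu]+h(b)\int_{\R^d}|\xi|^{-d-b}\ln\frac1{|\xi|}\,|\hat\mu(\xi)|^2\rd\xi\,.
\]
Because $|\xi|^{-b}\ln\frac1{|\xi|}\le|\xi|^{-3}$, the last integral is at most $N_3[\mu]=I_3[\mu]/h(3)$. Also $I_3[\mu]\le8AD^2N_b[\mu]$ by \eqref{key1}, and $h(b)\le0<h(3)$. Therefore
\begin{equation}\label{finallog}
b\,Q_{W_{b,\ln}}[\mu]\ge\Big(h'(b)-\frac{8AD^2}{h(3)}|h(b)|\Big)N_b[\mu]\,.
\end{equation}
The bracket is continuous in $b$ and equals $2\kappa(2)>0$ at $b=2$. We conclude by Lemma \ref{lem_red}, with the $D$ given by Lemma \ref{lem_size} for the family {\bf (F2)}.
\end{proof}

\begin{remark}
The same inequality gives more than Theorem \ref{thm_main1} when $b$ is close to $2$: there is $b_{**}<2$ such that the minimizer of $E_{a,b}$ is unique up to translation in the whole triangle $b_{**}<b<a\le2$. Indeed, for $1\le b<a\le2$,
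\[
\frac{W_{a,b}(\bx)-W_{a,b}(\be)}{a-b}=\frac1{a-b}\int_b^a\int_1^{|\bx|}t^{p-1}\ln t\rd t\rd p
\]
takes values in $[0,1]$ on $B(0;1)$ and is at least $\int_1^{|\bx|}\ln t\rd t$ elsewhere. So Lemma \ref{lem_size} provides one $D$ for all these potentials. By \eqref{finallog}, $p\mapsto I_p[\mu]$ is strictly increasing on an interval $(b_{**},2]$ which is the same for all admissible pairs of size $D$. In the triangle we thus have $I_b[\mu]<I_a[\mu]\le I_2[\mu]=0$. Hence $\frac1aI_a[\mu]-\frac1bI_b[\mu]>0$, and Lemma \ref{lem_red} applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_Wln}]
Let $W=W_{2,\ln}$. For $b=2$ the bracket in \eqref{finallog} is positive for every $D$, so $W$ is LIC by \eqref{segment}. Let $\rho$ be the measure in the statement and $U=W*\rho$. It suffices to show that $U$ attains its global minimum at every point of $\supp\rho$. Indeed, if a minimizer $\rho_1$ with center of mass $0$ were different from $\rho$, we would get the contradiction
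\[
E[\rho_1]-E[\rho]=\int U\rd(\rho_1-\rho)+\frac12Q_W[\rho_1-\rho]>0\,.
\]
Since $\nabla W(\bx)=\bx(\ln|\bx|+\frac12)$, the function $U$ is $C^1$ and
\[
\Delta U=d\,L+\frac d2+1,\qquad L:=\ln|\cdot|*\rho\,.
\]

Let $d=1$. The logarithmic potential $L$ of the arcsine measure equals $\ln\frac R2$ on $[-R,R]$ and is larger outside, see \cite[Chapter I]{ST97}. By \eqref{R1}, $U''=L+\frac32$ vanishes on $[-R,R]$ and is positive elsewhere. As $U$ is even, it is minimal on all of $[-R,R]$.

Let $d\ge2$ and write $U(\bx)=u(|\bx|)$. Following the strategy of \cite{FM25}, we show that $U$ is convex in $|\bx|^2$. The value $L(r\be)$ is the mean over $\partial B(0;r)$ of the subharmonic function $\ln|\cdot-R\be|$, so it is nondecreasing in $r$. By the divergence theorem,
\[
\frac{u'(r)}{r}=\int_0^1\Delta U(r\tau\be)\,\tau^{d-1}\rd\tau
\]
is nondecreasing as well. Hence $R$ is a global minimum point of $u$ provided $u'(R)=0$. Let $\sigma$ be the uniform probability measure on the unit sphere. In terms of the beta function $\mathrm B$,
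\[
J(p):=\int|\be-\omega|^p\rd\sigma(\omega)=2^p\,\frac{\mathrm B(\frac{d-1+p}2,\frac{d-1}2)}{\mathrm B(\frac{d-1}2,\frac{d-1}2)},\qquad J(2)=2\,.
\]
Using $\be\cdot(\be-\omega)=\frac12|\be-\omega|^2$, we get
\[
u'(R)=\frac R2\int|\be-\omega|^2\Big(\ln R+\frac12+\ln|\be-\omega|\Big)\rd\sigma(\omega)=R\Big(\ln R+\frac12+\frac{J'(2)}{J(2)}\Big)\,.
\]
Since $\frac{J'(2)}{J(2)}=\ln2+\frac12\frac{\Gamma'}{\Gamma}(\frac{d+1}2)-\frac12\frac{\Gamma'}{\Gamma}(d)$, this vanishes by \eqref{Rd}.
\end{proof}

\end{document}
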